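\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ch}{\hat{\mathbb{C}}}
\newcommand{\Can}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Straightening hairy sets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheraghi and Pedramfar proved that a compact plane set satisfying six axioms is ambiently homeomorphic to a Cantor set with vertical hairs. We find all compact sets which can be straightened. A homeomorphism of the plane carries a compact set into a Cantor set of parallel lines if and only if its components are points or arcs and are uniformly locally connected. No assumption on the embedding is needed.

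We deduce this from a Schoenflies theorem for arbitrary compact sets: an embedding $f$ of a compact plane set extends to an orientation preserving homeomorphism of the plane if and only if $(f(z)-f(w))/(z-w)$ has a continuous logarithm.
\end{abstract}

\maketitle

\section{Introduction}
Arcs, Jordan curves and Cantor sets lie in the plane in only one way, up to ambient homeomorphism. Cheraghi and Pedramfar \cite{CP} added to this list the hairy Cantor sets, which arise as attractors of infinitely renormalisable holomorphic maps. Their main theorem says that all the hairs of such a set can be straightened at once. In this paper we give the exact conditions under which a compact set can be straightened, and decide which maps between compact plane sets are ambient. We identify $\R^2$ with $\C$, and write $\Can$ for the middle-third Cantor set.

\begin{defn}
A compact set in the plane is \textbf{straight} if it is contained in $\Can\times\R$. A \textbf{height function} on a compact set $X$ is a continuous map $h:X\to\R$ which is injective on every component of $X$.
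\end{defn}

The axioms of \cite{CP} for a compact set $X\subset\C$ are the following.
\begin{itemize}
\item[($A_1$)] Each component of $X$ is a point or an arc.
\item[($A_2$)] The point components have as their closure a Cantor set $B$, the base.
\item[($A_3$)] Each arc component meets $B$ in a single point, which is an end of the arc.
\item[($A_4$)] The arc in $X$ from $x$ to $B$ depends continuously on $x\in X$, in the Hausdorff metric.
\item[($A_5$)] No interior point of an arc component is accessible from $\C\setminus X$.
\item[($A_6$)] The base is nowhere dense in $X$.
\end{itemize}
By \cite[Theorem 1.4]{CP}, the six axioms together make $X$ ambiently homeomorphic to a straight set. Axiom $A_5$ concerns the position of $X$ in the plane, and it enters the proof there through the prime ends. We keep only $A_1$, and replace the other five axioms by the following intrinsic condition, in which $[x,y]$ is the arc in $X$ from $x$ to $y$.
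\begin{itemize}
\item[($U$)] For each $\eps>0$ there is $\delta>0$ such that $\diam[x,y]<\eps$ whenever $x$ and $y$ lie in the same component of $X$ and $|x-y|<\delta$.
\end{itemize}

\begin{thm}\label{T:straight}
For a compact set $X\subset\C$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is ambiently homeomorphic to a straight set;
\item[(ii)] $X$ is homeomorphic to a straight set;
\item[(iii)] $X$ satisfies $A_1$ and $U$;
\item[(iv)] $X$ has a height function.
\end{itemize}
Moreover, for every height function $h$ on $X$ there is an orientation preserving homeomorphism $F$ of $\C$ such that $F(X)$ is straight, distinct components of $X$ go to distinct vertical lines, and $\im F=h$ on $X$.
\end{thm}

The spaces in (ii) are the smooth fences of Basso and Camerlo \cite{BC}. Thus every plane embedding of every smooth fence can be straightened. This covers all embeddings of the abstract hairy Cantor set, called the Lelek fence in \cite{CDV}. It also covers spaces with no base at all, such as the Fra\"iss\'e fence of \cite{BC}.

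When there is a base, it can be placed on the real line. By a \textbf{comb} we mean a set
\[X_l=\{x+iy \mid x\in C,\ 0\leq y\leq l(x)\},\]
where $C\subset\R$ is a Cantor set and $l:C\to[0,\infty)$ is upper semi-continuous.

\begin{cor}\label{C:comb}
Every compact set $X\subset \C$ satisfying $A_1$ to $A_4$ is carried onto a comb by a homeomorphism of the plane which takes $B$ to $C$.
\end{cor}

The theorem of Cheraghi and Pedramfar follows, since a comb satisfying $A_5$ and $A_6$ is a straight hairy Cantor set in their sense \cite[Lemma 2.7]{CP}. The next statement says exactly what distinguishes ambient equivalence of combs from abstract equivalence.

\begin{thm}\label{T:comb-maps}
Let $X_l$ and $X_{l'}$ be combs over $C$ and $C'$, and let $f:X_l\to X_{l'}$ be a homeomorphism with $f(C)=C'$. Then $f$ extends to an orientation preserving homeomorphism of $\C$ if and only if, for each $t>0$, the restriction of $f$ to $\{x\in C\mid l(x)\geq t\}$ is locally increasing.
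\end{thm}

Both theorems come from a criterion which holds for every compact set. We write $X^{[2]}=\{(z,w)\in X\times X\mid z\neq w\}$.

\begin{defn}
An embedding $f:X\to\C$ of a set $X\subset \C$ is \textbf{untwisted} if there is a continuous $L:X^{[2]}\to\C$ with
\[e^{L(z,w)}=\frac{f(z)-f(w)}{z-w}.\]
\end{defn}

\begin{thm}\label{T:extension}
Let $X\subset\C$ be any compact set. An embedding $f:X\to\C$ extends to an orientation preserving homeomorphism of $\C$ if and only if it is untwisted.
\end{thm}

To prove Theorem~\ref{T:extension}, we use $L$ to transport crosscuts from $X$ to $f(X)$. This is enough when the diameters of the components are bounded away from zero. The main difficulty is the one present in a hairy Cantor set, where arbitrarily small components accumulate on large ones. In that case $L$ need not be the logarithm attached to any extension of $f$. We correct the small components one scale at a time, by homeomorphisms close to the identity. Theorem~\ref{T:straight} is then reduced to ordering the components of $X$ so that the resulting map onto a straight set is untwisted.

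Apart from \cite{CP}, the closest straightening results are those of Aarts and Oversteegen for one-sided hairy arcs \cite{AO}, and of Tymchatyn and Walker for copies of $\Can\times[0,1]$ \cite{TW}. Extension criteria were given for locally connected continua by Adkisson and MacLane \cite{AM} and by Homma \cite{Ho}. Oversteegen and Valkenburg \cite{OV} gave one for general continua, in terms of the complementary domains. The condition in Theorem~\ref{T:extension} is the plane form of the Haefliger--Wu invariant, which is classical for polyhedra; see \cite{Sk}.

Three ideas in the proof are borrowed. Following an accessible point through its logarithmic lift is due to Oversteegen and Tymchatyn \cite{OT}, who work with a given isotopy; see also \cite{HOT}. Hyperbolic geodesics and the Gehring--Hayman theorem serve a similar purpose in \cite{CP,HOT}. Moving two embeddings alternately towards each other is the method of Homma and Gluck \cite{Gl}.

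\section{Logarithms and crosscuts}\label{S:crosscuts}
The aim of this section is to extend an untwisted embedding over a family of crosscuts. Throughout the paper, logarithms are continuous, $\Log$ is the principal branch, and a \textbf{plane homeomorphism} is an orientation preserving homeomorphism of $\C$. The open disk of radius $r$ about $z$ is $\D(z,r)$. For a compact set $E\subset\C$, let $E^*$ be the union of $E$ and the bounded components of $\C\setminus E$. We use the following classical facts; see \cite{Ku,Mo}.
\begin{itemize}
\item[(T1)] A compact set $E\subset\Ch$ does not separate $a,b\in\C\setminus E$ if and only if $(w-a)/(w-b)$ has a logarithm on $E$ (Eilenberg's criterion). If $E\subset \C$, then $a\notin E^*$ if and only if $w-a$ has a logarithm on $E$.
\item[(T2)] If a compact set in $\Ch$ separates two points, so does one of its components.
\item[(T3)] In a compact metric space, a closed union of components has arbitrarily small clopen neighbourhoods.
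\item[(T4)] Every component of $E^*$ is $K^*$ for a component $K$ of $E$. The set $E^*$ is a decreasing intersection of neighbourhoods, each a finite union of disjoint closed Jordan disks.
\item[(T5)] A homeomorphism between two arcs extends to a plane homeomorphism. In a connected open set $\Omega\subset\C$, two embeddings of a finite set differ by a homeomorphism with compact support in $\Omega$, and so do two orientation preserving embeddings of a closed disk.
\end{itemize}
If each component of $E^*$ is given a neighbourhood, then by compactness every disk of a sufficiently late stage in (T4) lies in one of these neighbourhoods.

\begin{lem}\label{L:patch}
Let $E$ be a compact metric space, $u:E\to\C\setminus\{0\}$ a continuous map, and $\theta$ a logarithm of $u$ on a closed set $E_0\subset E$. Suppose that on each component $K$ of $E$ some logarithm of $u$ agrees with $\theta$ on $K\cap E_0$. Then $\theta$ extends to a logarithm of $u$ on $E$.
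\end{lem}

\begin{proof}
For each $K$ we have a logarithm on the closed set $K\cup E_0$. It extends to a neighbourhood of that set, and so by (T3) over a clopen set containing $K$. Finitely many of these clopen sets cover $E$, and we may make them disjoint.
\end{proof}

Let $f$ be untwisted. Replacing $\im L(z,w)$ by the larger of $\im L(z,w)$ and $\im L(w,z)$, we may and always do assume that $L$ is symmetric. We then call $L$ a \textbf{logarithm for} $f$.

\begin{lem}\label{L:basic}
Plane homeomorphisms are untwisted, and so are restrictions, inverses and compositions of untwisted embeddings. Let $f:X\to\C$ be untwisted and $E\subset X$ be compact. Then $E$ separates $a,b\in X\setminus E$ if and only if $f(E)$ separates $f(a),f(b)$. Also, $f^{-1}(f(E)^*)=X\cap E^*$.
\end{lem}

\begin{proof}
The fundamental group of $\C^{[2]}$ is generated by a loop in which $z$ turns once around $w$. The difference quotient of a plane homeomorphism has winding number $0$ on this loop. The assertion on restrictions, inverses and compositions is immediate. The rest follows from (T1) and the identity $f(w)-f(a)=e^{L(w,a)}(w-a)$.
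\end{proof}

For the rest of the section, $X$ is compact, $f:X\to\C$ is untwisted with logarithm $L$, and $Y=f(X)$. We call $X$ \textbf{thick} if the diameters of its components have a positive lower bound. In that case $Y$ is thick too.

For a path $\gamma$ in $\C$ from $a$ to $b$, and $w\notin\gamma$, let $\lambda_\gamma(w)$ be the increment of $\log(\zeta-w)$ as $\zeta$ runs along $\gamma$. It is a logarithm of $(b-w)/(a-w)$ on $\Ch\setminus\gamma$, and vanishes at $\infty$. A \textbf{crosscut} of $X$ is an arc $\gamma$ which meets $X$ exactly in its two ends $a$ and $b$. For a crosscut $\gamma$, define
\[\mu_\gamma(f(w))=\lambda_\gamma(w)+L(b,w)-L(a,w),\qquad w\in X\setminus\{a,b\}.\]
Then $\mu_\gamma(y)$ is a logarithm of $(f(b)-y)/(f(a)-y)$ on $Y\setminus\{f(a),f(b)\}$. A crosscut $\beta$ of $Y$ from $f(a)$ to $f(b)$ \textbf{matches} $\gamma$ if $\lambda_\beta=\mu_\gamma$ on this set. An open round disk $D$ \textbf{controls} $\gamma$ if it contains the segment $I$ from $f(a)$ to $f(b)$, and $\mu_\gamma=\lambda_I$ on $Y\setminus D$. A disk containing $Y$ controls every crosscut.

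\begin{lem}\label{L:short}
For each $\eps>0$ there is $\delta>0$ such that every crosscut $\gamma$ from $a$ to $b$ with $\diam\gamma<\delta$ is controlled by $\D(f(a),\eps)$.
\end{lem}

\begin{proof}
If $|f(w)-f(a)|\geq\eps$, then $|w-a|$ is bounded below. For such $w$, the quantities $\lambda_\gamma(w)$, $L(b,w)-L(a,w)$ and $\lambda_I(f(w))$ tend to $0$ uniformly with $\delta$. But $\mu_\gamma-\lambda_I$ has values in $2\pi i\Z$.
\end{proof}

\begin{lem}\label{L:one}
Suppose that $\beta$ matches $\gamma$, and extend $f$ by a homeomorphism from $\gamma$ to $\beta$. Then $L$ extends to a logarithm for the extended map.
\end{lem}

\begin{proof}
Define $L$ on $(\gamma\setminus\{b\})\times(X\setminus\{a\})$ by continuing $L(a,w)$ along $\gamma$, and on $(\gamma\setminus\{a\})\times(X\setminus\{b\})$ by continuing $L(b,w)$. The definitions agree on the overlap, because for $w\neq a,b$ the continuation of $L(a,w)$ along the whole of $\gamma$ is
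\[L(a,w)+\lambda_\beta(f(w))-\lambda_\gamma(w)=L(b,w).\]
Extend by symmetry. The set $\gamma^{[2]}$ consists of two simply connected triangles, on which we continue $L(a,b)$ and $L(b,a)$. We have defined $L$ compatibly on finitely many closed subsets covering $(X\cup\gamma)^{[2]}$.
\end{proof}

\begin{propo}\label{P:crosscut}
Let $X$ be thick, and let $D$ control a crosscut $\gamma$ from $a$ to $b$. There is a crosscut $\beta\subset D$ of $Y$ from $f(a)$ to $f(b)$ such that, for every component $K$ of $Y$, the function $\lambda_\beta-\mu_\gamma$ is constant on $K\setminus\{f(a),f(b)\}$. The constant is $0$ if $K\not\subset D$.
\end{propo}

\begin{proof}
Put $a'=f(a)$, $b'=f(b)$, and
\[S=\Ch\setminus\{a',b'\},\qquad E=Y\cup(\Ch\setminus D),\qquad q(w)=\frac{b'-w}{a'-w}.\]
Together, $\mu_\gamma$ and $\lambda_I$ define a logarithm $\mu$ of $q$ on $E\cap S$. We shall find $\beta$ in a level set.

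\medskip
{\em Step 1. The level set.}
For a continuous extension $\psi:S\to\R$ of $\im\mu$, put
\[v=\arg q-\psi:S\to\R/2\pi\Z.\]
This map vanishes on $E\cap S$. Fix two sequences of round circles in $D$, centred at and shrinking to $a'$ and $b'$ respectively, all disjoint and all meeting $Y$. Define $\psi$ on these circles so that $v$ is affine in the angle on each component of the complement of $Y$ in the circle. On a given circle, $v$ vanishes on all but finitely many of these gaps, by uniform continuity of $\mu$. So $\psi$ is continuous there, and $v$ takes the value $\pi$ finitely often and transversally. By Tietze's theorem and relative transversality, we can extend $\psi$ to $S$ so that $v$ is smooth near $\Lambda=v^{-1}(\pi)$, with $\pi$ as a regular value.

The set $\Lambda\subset D\setminus Y$ is a one-dimensional submanifold, closed in $S$. Its components are Jordan curves, and lines whose ends tend to $a'$ or $b'$. In Steps 2 and 3 we show that exactly one end tends to $b'$. After translations we may assume that $b=b'=0$.

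\medskip
{\em Step 2. Consequences of a second end.}
Let $\Delta\subset D\setminus\{a'\}$ be a small closed disk about $0$ which contains no component of $Y$, with $\partial\Delta$ transverse to $\Lambda$. A \emph{ray} is a component of $\Lambda\cap\Delta$ running from $\partial\Delta$ to $0$. Give it the sign $+1$ or $-1$ according as $v$ increases or decreases when the ray is crossed anticlockwise. Any other component meeting $\partial\Delta$ is an arc with both ends on $\partial\Delta$. It crosses no ray, and its ends carry opposite signs. Since $v$ has degree $1$ on $\partial\Delta$, the signs of the rays add up to $1$. In particular, $\Lambda$ has an end at $0$.

Suppose that it has more than one. For small $\Delta$ there are then at least two rays, so some ray is negative. Choose a positive ray $\sigma'$ whose anticlockwise successor $\tau'$ is negative. Cut $\Delta$ along $\sigma'$, and lift $v$ to a real function on the cut disk. Let $S_1$ be the sector from $\sigma'$ to $\tau'$. Let $S_2$ be the sector following the last ray in the run of consecutive negative rays which starts with $\tau'$. Counting crossings along $\partial\Delta$ gives numbers $c_1\geq c_2$ in $\pi+2\pi\Z$ with the following properties. On both sides of $S_1$ we have $v=c_1$, and $v>c_1$ just inside them. On both sides of $S_2$ we have $v=c_2$, and $v<c_2$ just inside them.

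Call a non-empty connected set $V\not\ni0$ a \emph{tail} if $V\cup\{0\}$ is a continuum. By boundary bumping, if $M\ni0$ is a continuum, every component of $M\setminus\{0\}$ is a tail. It follows that, for any small closed disk about $0$, a tail contains a tail which lies in that disk and reaches its boundary.

Every small circle about $0$ from Step 1 contains an arc crossing $S_1$ from one side to the other. The maximum of $v$ on this arc exceeds $c_1$. As $v$ is affine on the gaps, the maximum is attained on $Y$. Hence
\[Y_1=\{y\in Y\cap S_1\mid v(y)>c_1\}\]
accumulates at $0$. This set is clopen in $(Y\cap\Delta)\setminus\{0\}$. For $y\in Y_1$, the component $M_y$ of $y$ in $Y\cap\Delta$ meets $\partial\Delta$. If some $M_y$ contains $0$, then $Y_1$ contains a tail. Otherwise all the $M_y$ lie in $Y_1$, and a Hausdorff limit of them as $y\to0$ is a non-degenerate continuum through $0$ in $Y_1\cup\{0\}$. So $Y_1$ contains a tail in this case too. The same argument applies to $S_2$, and we obtain tails $V_j\subset Y\cap S_j$ with
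\begin{equation}\label{E:tails}
v|_{V_1}>c_1\geq c_2>v|_{V_2}.
\end{equation}

\medskip
{\em Step 3. The inequality \eqref{E:tails} is impossible.}
We first make a general observation. Let $\sigma$ and $\tau$ be arcs from $0$ with no other common point, and let $\ell$ be a logarithm of $z$ defined near $0$ off $\sigma$. Let $W_1$ and $W_2$ be small tails on opposite sides of $\sigma\cup\tau$. Put $s=1$ if $\sigma,W_1,\tau,W_2$ are in anticlockwise order, and $s=-1$ otherwise. Then $w-z$ has a logarithm $\Theta$ on the connected set $(\ol{W_1}\times\ol{W_2})\setminus\{(0,0)\}$ such that
\begin{equation}\label{E:theta}
\Theta(0,w)=\ell(w),\qquad\Theta(z,0)=\ell(z)+s\pi i.
\end{equation}
Indeed, let $P$ be a plane homeomorphism taking $\sigma$ to $[-1,0]$ and $\tau$ to $[0,1]$, with logarithm $L_P$. The sets $P(W_1)$ and $P(W_2)$ lie on opposite sides of $\R$, and $\Log(P(w)-P(z))-L_P(z,w)$ has these properties, up to an additive constant.

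Now let $W_j=f^{-1}(V_j)$ and $\sigma=\gamma$. To find $\tau$, use a coordinate in which $\gamma$ is a segment. Shrink the tails so that both lie in a small closed disk $\Delta'$ about $0$ and reach $\partial\Delta'$. Take a smooth function on $\C\setminus\{0\}$ equal to $0$ on $W_1\cup\gamma$ and to $1$ on $W_2$, and a regular level between these values, transverse to $\partial\Delta'$. Some component $\tau$ of the part of this level in $\Delta'$ separates $W_1$ from $W_2$ in $\Delta'\setminus\gamma$. Since both tails run from $\partial\Delta'$ to $0$, so does $\tau$.

Shrink the tails once more, keeping $V_j=f(W_j)$. The observation gives $\ell,\Theta,s$ for $(\gamma,\tau,W_1,W_2)$. It also gives $\ell',\Theta'$ for $(\sigma',\tau',V_1,V_2)$, where the sign is $+1$. For $z\in X\setminus\{0\}$ near $0$, put
\[m(z)=\im\big(\ell'(f(z))-\ell(z)-L(0,z)\big)\in2\pi\Z.\]
The functions $\lambda_\gamma-\ell$, $L(a,\cdot)$ and $\arg q-\im\ell'$ have limits at $0$. By the definition of $\mu_\gamma$, so does $v\circ f-m$. As this function has values in $2\pi\Z$, it is constant near $0$.

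The function $\Theta'(f(z),f(w))-\Theta(z,w)-L(z,w)$ has values in $2\pi i\Z$, and so is constant. Evaluating it at $(0,w)$ and $(z,0)$ by \eqref{E:theta}, we get
\[m(w)=m(z)+(1-s)\pi\geq m(z),\qquad z\in W_1,\ w\in W_2.\]
This contradicts \eqref{E:tails}.

\medskip
{\em Step 4. The crosscut.}
Reversing $\gamma$ shows that exactly one end tends to $a'$ as well. So the components of the compact set $\ol\Lambda=\Lambda\cup\{a',b'\}$ are one crosscut $\beta\subset D$ from $a'$ to $b'$, and some Jordan curves disjoint from $E$. Off $\ol\Lambda$, take $v$ in $(-\pi,\pi)$. Then $\nu=\log|q|+i(\psi+v)$ is a logarithm of $q$ on $\Ch\setminus\ol\Lambda$ which extends $\mu$, and $\lambda_\beta-\nu$ is locally constant there.

Let $K$ be a component of $E$. No component of $\ol\Lambda$ separates two points of $K\setminus\{a',b'\}$. By (T2), $\lambda_\beta-\nu$ is constant on $K\setminus\{a',b'\}$. It vanishes at $\infty$, which gives the last assertion.
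\end{proof}

To treat infinitely many crosscuts we use geodesics. Let $\phi$ map the unit disk conformally onto a bounded domain $\Omega$, and let $\beta$ be an arc in $\Omega$ apart from its two ends, which lie on $\partial\Omega$. Then $\phi^{-1}(\beta)$ has two distinct ends on the unit circle. The image $g$ of the hyperbolic geodesic between them has the same ends as $\beta$. Near each end, $g$ and $\beta$ are joined by arbitrarily short arcs in $\Omega$, by Wolff's lemma. These facts are in \cite[Chapter 2]{Po}. The Gehring--Hayman theorem \cite[Theorem 4.20]{Po} gives $\diam g\leq C_0\diam\beta$, with $C_0$ a universal constant.

\begin{propo}\label{P:family}
Let $X$ be thick, and let $D$ be an open round disk containing no component of $Y$. Let $(\gamma_k)$ be a finite or infinite sequence of pairwise disjoint crosscuts of $X$, controlled by disks $D_k\subset D$. In the infinite case, assume that $\diam\gamma_k\to0$ and $\diam D_k\to0$. Then $f$ and $L$ extend to an embedding of $X\cup\bigcup_k\gamma_k$ and a logarithm for it, with $f(\gamma_k)\subset D$ and $\diam f(\gamma_k)\leq C_0\diam D_k$.
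\end{propo}

\begin{proof}
Proposition~\ref{P:crosscut} gives $\beta_k\subset D_k$ matching $\gamma_k$. As $Y\cup(\Ch\setminus D)$ is connected, the components of $D\setminus Y$ are simply connected. Let $g_k$ be the geodesic corresponding to $\beta_k$ in its component $\Omega$. The loop $g_k-\beta_k$ is the sum of a loop in $\Omega$ and two arbitrarily small loops at the ends. Thus it has winding number $0$ about the other points of $Y$, and $g_k$ matches $\gamma_k$.

Let $j\neq k$. The geodesics $g_j$ and $g_k$ have four distinct ends. They are disjoint, or cross once and transversally. Extend $f$ and $L$ over $\gamma_j$, with image $g_j$, by Lemma~\ref{L:one}. Then $\mu_{\gamma_k}$ is defined and continuous on $g_j$. Along $g_j$, the function $\lambda_{g_k}-\mu_{\gamma_k}$ is locally constant except for a jump of $\pm2\pi i$ at a crossing, and it vanishes at both ends. Hence there is no crossing, and the function vanishes on $g_j$.

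Thus the $g_k$ are disjoint. By the same reasoning, $g_k$ still matches $\gamma_k$ after the earlier crosscuts have been added. We may therefore add the crosscuts one at a time. Since their diameters and those of their images tend to $0$, the resulting map is an embedding of a compact set.

It remains to see that $L$ is continuous. Let $(z_j,w_j)\to(z,w)$, with $z\neq w$. Passing to a subsequence, we may assume that $z_j$ either stays in a finite stage of the construction or lies on $\gamma_{k_j}$ with $k_j\to\infty$. In the second case, slide $z_j$ to an end of $\gamma_{k_j}$. The difference quotient stays close to its value at $(z,w)$, so $L$ changes by $o(1)$. After doing the same for $w_j$ we are in a finite stage, where $L$ is continuous.
\end{proof}

\section{Extension from thick sets}\label{S:thick}
In this section we prove Theorem~\ref{T:extension} for thick sets, and deduce a statement with control on the displacement. Both are needed in Section~\ref{S:small}.

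\begin{propo}\label{P:thick}
An untwisted embedding $f$ of a thick compact set $X$ extends to a plane homeomorphism.
\end{propo}

\begin{proof}
We enlarge $X$ repeatedly, and keep the names $X$, $Y$, $f$ and $L$. By the \emph{gaps} of a line we mean the crosscuts of $X$ contained in it. Only finitely many gaps are longer than a given positive number. Each gap meets at most two others, so they fall into three families of pairwise disjoint crosscuts.

\medskip
{\em Step 1. We may assume that $X$ has finitely many components.}
Let $c>0$ be a lower bound for the diameters of the components of $Y$. Given a line, divide its gaps into finitely many families of disjoint crosscuts, so that in each family the images of the initial points lie in one disk of radius $c/10$. Treat the families in turn. By Lemma~\ref{L:short}, after finitely many members are discarded, Proposition~\ref{P:family} applies with $D$ the concentric disk of radius $c/3$. In the end, the line meets $X$ in a set with finitely many components.

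Since $X$ is thick, there are finitely many lines whose union meets all its components. Treating these lines in turn proves the claim.

\medskip
{\em Step 2. We may assume that $X$ is connected and has an annulus as its rim.}
Choose $R$ with $X\cup Y\subset\D(0,R)$. Add to $X$ the annulus $\{R\leq|w|\leq R+1\}$, on which we put $f=\id$ and $L=0$. For $z$ in the old set and $w$ in the annulus, put
\begin{equation}\label{E:annulus}
L(z,w)=\Log(1-f(z)/w)-\Log(1-z/w).
\end{equation}

If $X$ is disconnected, a shortest segment $\gamma$ between distinct components is a crosscut. Let it run from $a\in K_a$ to $b\in K_b$. Proposition~\ref{P:crosscut}, with a large disk, gives $\beta$ such that $\lambda_\beta-\mu_\gamma$ equals a constant $n(K)\in2\pi i\Z$ on the image of each component $K$. Change $L$ as follows. For $K\neq K_a$, add $n(K)$ on $(K\times K_b)\cup(K_b\times K)$. Subtract $n(K_a)$ on $K_a\times K_a$. As there are finitely many components, we again have a logarithm for $f$. With this logarithm $\beta$ matches $\gamma$, so Lemma~\ref{L:one} lets us add $\gamma$. After finitely many such steps $X$ is connected.

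\medskip
{\em Step 3. Filling the disk.}
Let $D=\D(0,R+1)$, and fix $w\in\partial D$. Since $X\cap D$ is connected, \eqref{E:annulus} holds for all $z\in X\cap D$, up to a constant independent of $z$. Hence $D$ controls every crosscut in $\ol{\D(0,R)}$. By Lemma~\ref{L:short} and three applications of Proposition~\ref{P:family}, we can add to $X$ all the gaps of any given line. The same holds for $Y$ and $f^{-1}$. We add in this way all horizontal and vertical lines with rational coordinate, alternately to $X$ and to $Y$. The result is a bijection $f:X_\infty\to Y_\infty$ between dense subsets of $\ol D$, which is untwisted at every finite stage.

Suppose that $f$ is not uniformly continuous. There are then sequences $z_j,w_j\in X_\infty$ with a common limit $z$, such that $f(z_j)\to p$ and $f(w_j)\to p'\neq p$. As $f$ is the identity on the annulus, $p\in D$. Some finite stage of $Y$ contains the boundaries of two rectangles, disjoint from each other and both separating $p$ from $p'$. The preimage of one of them misses $z$, and so does not separate $z_j$ from $w_j$ for large $j$. This contradicts Lemma~\ref{L:basic}.

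By symmetry $f^{-1}$ is uniformly continuous as well. So $f$ extends to a homeomorphism of $\ol D$, and we extend it further by the identity.
\end{proof}

An embedding $f$ is \textbf{$\delta$-small} if $|f(z)-z|\leq\delta$ for all $z$, and it has a logarithm with $|\im L(z,w)|<\pi/2$ whenever $|z-w|\geq3\delta$. At such pairs the difference quotient is within $2/3$ of $1$, so the condition says that $L$ is the principal value there. We write $\|\cdot\|$ for the supremum norm. A plane homeomorphism $H$ with $\|H-\id\|\leq\delta$ is $\delta$-small, because the set of these pairs in $\C\times\C$ is connected.

\begin{lem}\label{L:normalise}
Let $f$ be an untwisted embedding of a compact set $X$, equal to the identity on a thick compact set $Z\subset X$. For each $\delta>0$, the restriction of $f$ to some neighbourhood of $Z$ in $X$ is $\delta$-small.
\end{lem}

\begin{proof}
On $Z^{[2]}$, the function $n=L/(2\pi i)$ is integer valued and symmetric. For a non-degenerate continuum $K$, the set $K^{[2]}$ is either connected or has two components, interchanged by $(z,w)\mapsto(w,z)$; see \cite{Ei}. So $n$ extends to $Z\times Z$ as a function which is constant on each product of two components.

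This extension is continuous at the diagonal. Indeed, let $(z_j,w_j)\to(z,z)$, and let $c>0$ be a lower bound for the diameters of the components of $Z$. Choose $z_j'$ in the component of $z_j$ with $|z_j'-w_j|\geq c/2$. Along a subsequence, $z_j'$ tends to a point $z'\neq z$ of the component of $z$. Then $n(z_j,w_j)=n(z_j',w_j)=n(z',z)=n(z,z)$ for large $j$.

Hence $n$ extends to a locally constant symmetric function on $V\times V$, for some neighbourhood $V$ of $Z$ in $X$. The logarithm $L-2\pi in$ vanishes on $Z^{[2]}$. By compactness it has the required property once $V$ is small.
\end{proof}

\begin{propo}\label{P:taper}
Let $G$ be a plane homeomorphism, equal to the identity on a thick compact set $Z$. For each $\eps>0$ there is a plane homeomorphism $H$ with $\|H-\id\|\leq\eps$ which agrees with $G$ on a neighbourhood of $Z$.
\end{propo}

\begin{proof}
Choose $c\leq\eps/2$ so that all components of $Z$ have diameter at least $c$. Let $\Sigma$ be a closed square of side at least $c$ with $Z$ in its interior, and cover $\Sigma$ by $m$ disks of radius $c/10$. Put $\kappa=40C_0+4$, and choose $s>0$ with $\kappa^ms<c/100$.

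\medskip
{\em Step 1. A graph with small faces.}
Triangulate $\Sigma$ with mesh at most $s$. Form a derived subdivision, choosing the new vertex inside each edge and each triangle to be a point of $Z$ whenever this is possible. An edge of the subdivision with neither end in $Z$ is then disjoint from $Z$. Consider the subgraph spanned by the vertices outside $Z$, and let $A$ be the union of its components of diameter at least $c$. Thus $\partial\Sigma\subset A$ and $A\cap Z=\emptyset$.

Let $T$ be the subgraph spanned by the vertices in $Z\cup A$. Each component of $\Sigma\setminus T$ is an open triangle, or the open star of one of the discarded components. So its diameter is at most $c+2s$.

\medskip
{\em Step 2. Extension over the graph.}
Define $g$ to be $G$ near $Z$ and the identity near $A$. On a small neighbourhood of $Z\cup A$ this is an untwisted embedding: for pairs with one point near $Z$ and the other near $A$, use the principal logarithm. By Lemma~\ref{L:normalise}, $g$ is $s$-small on a neighbourhood $N$ of $Z\cup A$. We take $N$ to be a finite union of closed round disks centred in $Z\cup A$, none tangent to the line through an edge of $T$. The components of $N$ and of $g(N)$ have diameter at least $c$. The closure of $T\setminus N$ consists of finitely many disjoint crosscuts of $N$, of length at most $s$. Divide them into $m$ families, according to a disk of the cover which contains the initial point.

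We add the families in turn. Suppose that the current map is $\delta$-small, where $s\leq\delta<c/100$. A crosscut $\gamma$ from $a$ to $b$ in the next family is controlled by $\D(a,10\delta)$. Indeed, if $g(w)$ is outside this disk, each of $\lambda_\gamma(w)$, $L(a,w)$, $L(b,w)$ and $\lambda_I(g(w))$ has imaginary part in $(-\pi/2,\pi/2)$. So Proposition~\ref{P:family} applies, with $D$ of radius $c/3$.

The extension moves points by at most $\delta_1=(20C_0+2)\delta$. If $|z-w|\geq6\delta_1$, slide $z$ and $w$ along the new crosscuts into the previous set. Their distance stays at least $3\delta_1$, so the difference quotient stays in the right half-plane. Hence $|\im L(z,w)|<\pi/2$, and the extension is $\kappa\delta$-small. After $m$ rounds we have a $\kappa^ms$-small embedding of $N\cup T$.

\medskip
{\em Step 3. Extension over the faces.}
By Proposition~\ref{P:thick}, this embedding extends to a plane homeomorphism $H$. It is the identity on $\partial\Sigma$, so we may take it to be the identity outside $\Sigma$. For each component $\Omega$ of $\Sigma\setminus T$, the set $H(\Omega)$ lies in the convex hull of $H(\partial\Omega)$. Therefore $\|H-\id\|\leq c+2s+\kappa^ms\leq\eps$.
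\end{proof}

\section{Small components}\label{S:small}
Here we complete the proof of Theorem~\ref{T:extension}. For a compact set $Z$ and $p,q\notin Z$, let $\rho_Z(p,q)\in[0,\infty]$ be the infimum of the diameters of the paths from $p$ to $q$ in $\C\setminus Z$. It satisfies the triangle inequality and is locally the Euclidean distance. A continuum in $\C\setminus Z$ has the same diameter in both metrics.

An untwisted embedding $f$ of a compact set $X$ is \textbf{$\eps$-near} if there is a thick compact union $Z$ of components of $X$, possibly empty, such that
\begin{itemize}
\item[(i)] $f$ is the identity on $Z$;
\item[(ii)] the components of $X$ outside $Z$ have diameter at most $\eps$;
\item[(iii)] $\rho_Z(z,f(z))\leq\eps$ for all $z\in X\setminus Z$.
\end{itemize}
We call $Z$ an \textbf{anchor}. The inverse of $f$ is then $3\eps$-near, with the same anchor. The definition puts no bound on a logarithm, and this leaves us free to move the small components.

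\begin{lem}\label{L:rho}
Let $f:X\to\C$ be untwisted and equal to the identity on a compact set $Z\subset X$, and let $z\in X\setminus Z$. Then $Z$ does not separate $z$ from $f(z)$. If $f$ is $\delta$-small, then $\rho_Z(z,f(z))\leq6\delta$.
\end{lem}

\begin{proof}
The function $L(z,w)$ is a logarithm of $(w-f(z))/(w-z)$ for $w\in Z$. In the $\delta$-small case, it extends by the principal value to $Z\cup(\Ch\setminus\D(z,3\delta))$. Both statements follow from (T1).
\end{proof}

\begin{propo}\label{P:approx}
Let $f$ be an untwisted embedding of a compact set $X$, and let $Z_0$ be a thick compact union of components of $X$. For each $\eta>0$ there is a plane homeomorphism $G$ such that $G\circ f$ is $\eta$-near, with an anchor containing $Z_0$.
\end{propo}

\begin{proof}
Let $Z$ be the union of the components of $X$ of diameter at least $\delta$, where $\delta\leq\eta/13$ is so small that $Z_0\subset Z$. This set is compact and thick. By Proposition~\ref{P:thick} we may assume that $f$ is the identity on $Z$. Write $\rho=\rho_Z$. If $K$ is a component outside $Z$, then $\diam K^*<\delta$, so $K^*$ misses $Z$. By Lemma~\ref{L:basic}, so does $f(K)^*$.

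By Lemma~\ref{L:normalise} and (T3), $f$ is $\delta$-small on a clopen subset $V_0\supset Z$ of $X$. Put
\[A=X\cap(X\setminus V_0)^*,\qquad V=X\setminus A.\]
These sets are clopen in $X$, we have $Z\subset V\subset V_0$, and $f(A)^*$ misses $f(V)$. By Lemma~\ref{L:rho}, $\rho(z,f(z))\leq6\delta$ on $V\setminus Z$. It remains to move $f(A)$ while fixing $f(V)$.

Let $z\in A$, and let $\Omega$ be the component of $\C\setminus f(V)$ containing $f(z)$. We claim that there is $p\in\Omega$ with $\rho(z,p)\leq10\delta$. If $z\in\Omega$, take $p=z$. Otherwise, by (T2), there is a component $K$ of $V$ such that $f(K)$ meets $\partial\Omega$, and either contains $z$ or separates it from $f(z)$. By Lemma~\ref{L:rho}, $K\not\subset Z$. The continuum $f(K)^*$ has diameter at most $3\delta$, and contains $z$ or $f(z)$. If it contains $z$, take $p\in\Omega$ close to $f(K)$. If it contains $f(z)$, then $z\in K^*$. For any $k\in K$ we then have
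\[\rho(z,f(z))\leq\rho(z,k)+\rho(k,f(k))+\rho(f(k),f(z))\leq\delta+6\delta+3\delta,\]
and we take $p=f(z)$. This proves the claim.

Each component of $f(A)^*$ has the form $f(K)^*$, and its preimage lies in $K^*$, which has $\rho$-diameter less than $\delta$. So (T4) gives finitely many disjoint closed Jordan disks $J_i\subset\C\setminus f(V)$, whose interiors cover $f(A)$, such that each $f^{-1}(J_i)$ is non-empty and has $\rho$-diameter at most $2\delta$. Choose $z_i\in f^{-1}(J_i)$, and let $p_i$ be given by the claim. By (T5), a homeomorphism $G$ with compact support in $\C\setminus f(V)$ carries each $J_i$ into the $\rho$-ball of radius $\delta$ about $p_i$. Then $\rho(z,G(f(z)))\leq13\delta$ for all $z\in A$.
\end{proof}

\begin{propo}\label{P:control}
Let $G$ be a plane homeomorphism whose restriction to a compact set $X$ is $\eps$-near. There is a plane homeomorphism $H$ with $H=G$ on $X$ and $\|H-\id\|\leq250\eps$.
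\end{propo}

\begin{proof}
Let $Z$ be an anchor. Proposition~\ref{P:taper} gives $H_1$, with $\|H_1-\id\|\leq\eps$, such that $G_1=H_1^{-1}\circ G$ is the identity near $Z$. By Lemma~\ref{L:rho} applied to $H_1^{-1}$,
\[\rho_Z(z,G_1(z))\leq7\eps,\qquad z\in X\setminus Z.\]
Choose a clopen subset $A$ of $X$, disjoint from $Z$, such that $G_1$ is the identity on $X\setminus A$. Put $V=X\setminus A^*$; this set is also clopen in $X$. The components of $A^*$ have diameter at most $\eps$, and their images under $G_1$ have diameter at most $15\eps$. By (T4), $A^*$ is covered by the interiors of finitely many disjoint closed Jordan disks $J_i\subset\C\setminus V$ with
\[\diam J_i\leq2\eps,\qquad\diam G_1(J_i)\leq16\eps,\]
each containing a point $a_i\in A$. Put $b_i=G_1(a_i)$.

\medskip
{\em Step 1. The points $a_i$ and $b_i$ lie in one component of $\D(a_i,10\eps)\setminus V$.}
Otherwise, by (T2), a component of $V\cup(\Ch\setminus\D(a_i,10\eps))$ separates them. By Lemma~\ref{L:rho} it is not contained in $V$, so it is the component through $\infty$. That component lies in $Z\cup(\Ch\setminus\D(a_i,8\eps))$, because the components of $V$ outside $Z$ have diameter at most $\eps$. This contradicts $\rho_Z(a_i,b_i)\leq7\eps$.

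\medskip
{\em Step 2. There is $H_2$, supported off $V$, with $H_2(a_i)=b_i$ and $\|H_2-\id\|\leq229\eps$.}
Take the four tilings by open squares of side $40\eps$ with vertices in $20\eps\Z^2$. Assign to each $i$ one of the tilings, and a square $Q_i$ of it containing $\D(a_i,10\eps)$. By a preliminary move of size at most $\eps$, make the $a_i$ distinct from all the $b_j$, without changing their components in $Q_i\setminus V$.

Now treat the tilings in turn. For each $i$ assigned to the current tiling, move $a_i$ to $b_i$ by a homeomorphism supported in $Q_i\setminus V$ which fixes the current positions of the other points. This is possible by Step 1 and (T5). The moves belonging to one tiling preserve each of its squares, so their composition displaces points by less than $57\eps$.

\medskip
{\em Step 3. Matching the disks.}
Choose closed Jordan disks $J_i'$ in the interior of $J_i$, with $A^*\cap J_i$ in their interiors. Let $S$ be supported in $\bigcup J_i$, and shrink each $J_i'$ so close to $a_i$ that $H_2(S(J_i'))$ lies in the interior of $G_1(J_i)$. By (T5) there is $H_3$, supported in $\bigcup G_1(J_i)$, such that $H_3\circ H_2\circ S=G_1$ on each $J_i'$. All these maps fix $V$. Hence $H=H_1\circ H_3\circ H_2\circ S$ agrees with $G$ on $X$. It moves points by at most $(1+16+229+2)\eps$.
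\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:extension}]
The condition is necessary by Lemma~\ref{L:basic}. For the converse, we first combine the last two propositions.

\smallskip
$(\ast)$ \emph{If $g$ is $\eps$-near and $0<\eta\leq\eps$, there is a plane homeomorphism $H$ with $\|H-\id\|\leq750\eps$ such that $H\circ g$ is $\eta$-near.}
\smallskip

Indeed, let $Z_0$ be an anchor for $g$, and take $G$ from Proposition~\ref{P:approx}. Then $G$ is the identity on $Z_0$. For the other points $z$ in the domain of $g$,
\[\rho_{Z_0}(g(z),G(g(z)))\leq\rho_{Z_0}(g(z),z)+\rho_{Z_0}(z,G(g(z)))\leq\eps+\eta.\]
So $G$ is $3\eps$-near on the image of $g$, and Proposition~\ref{P:control} gives $H$.

Let $d(P,Q)$ be the sum of the uniform spherical distances from $P$ to $Q$ and from $P^{-1}$ to $Q^{-1}$. This is a complete metric on the plane homeomorphisms. Given an untwisted $f$, we construct plane homeomorphisms $\Phi_n$ and decreasing numbers $0<\eps_n\leq2^{-n}$. Write $u_n=\Phi_n|_X$ for even $n$, and $u_n=\Phi_n\circ f$ for odd $n$. We require that
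\begin{itemize}
\item[(a)] $d(H\circ\Phi_n,\Phi_n)\leq2^{-n}$ whenever $\|H-\id\|\leq2250\eps_n$;
\item[(b)] $u_{n+1}\circ u_n^{-1}$ is $\eps_n$-near.
\end{itemize}
Put $\Phi_0=\id$, choose $\eps_0$ satisfying (a), and take $\Phi_1$ from Proposition~\ref{P:approx}. Once $\Phi_{n+1}$ is known, choose $\eps_{n+1}$ satisfying (a). The map $u_n\circ u_{n+1}^{-1}$ is $3\eps_n$-near. Apply $(\ast)$ to it with $\eta=\eps_{n+1}$, and put $\Phi_{n+2}=H\circ\Phi_n$. Then (b) holds for $n+1$, and $d(\Phi_{n+2},\Phi_n)\leq2^{-n}$.

Thus $\Phi_{2n}$ and $\Phi_{2n+1}$ converge to plane homeomorphisms $P$ and $Q$. By (b), $P=Q\circ f$ on $X$. So $Q^{-1}\circ P$ extends $f$.
\end{proof}

\section{Height functions and uniformisation}\label{S:uniformisation}
We now turn to Theorems~\ref{T:straight} and~\ref{T:comb-maps}. We need two preparatory statements, one for each coordinate of the straightening map.

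\begin{lem}\label{L:height}
A compact set $X$ satisfying $A_1$ and $U$ has a height function.
\end{lem}

\begin{proof}
For a clopen set $P\subset X$, a continuous $g:P\to\R$, a number $e>0$ and $n\geq1$, consider the conditions
\begin{itemize}
\item[(a)] on each component of $P$ there is a continuous injective real function $k$ with $|g-k|<e$;
\item[(b$_n$)] $|g(u)-g(v)|>4e$ whenever $u,v$ lie in one component of $P$ and $|u-v|\geq1/n$.
\end{itemize}
Suppose that $g:X\to\R$ is continuous, and injective on a component $K$. We claim that, for all small $e$, both conditions hold on some clopen neighbourhood $P$ of $K$. Condition (b$_n$) follows from compactness. Also, for small $P$, points $u,v$ of one component of $P$ with $g(u)=g(v)$ are close to each other. By $U$, we may assume that $g$ oscillates by less than $e/2$ on every such $[u,v]$.

Parametrise an arc component of $P$ by $[0,1]$ so that $g(0)\leq g(1)$. If $s<t$ and $g(s)>g(t)$, the intervals $g([0,s])$ and $g([t,1])$ must meet, and hence $g(s)-g(t)<e/2$. So $k(t)=\max_{[0,t]}g+et/2$ satisfies (a), and the claim follows.

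We build continuous functions $g_n$ on $X$, and finite clopen partitions whose pieces $P$ carry numbers $e_P$ satisfying (a), and (b$_n$) if $n\geq1$. Start with $g_0=0$, $P=X$ and $e_P=1$. Given a piece $P$ of stage $n$ and a component $K\subset P$, extend the function $k$ from (a) to a continuous $g$ on $X$. On a clopen neighbourhood of $K$ in $P$ we have $|g-g_n|<e_P$, and (a) and (b$_{n+1}$) hold with some $e\leq e_P/2$. Take a finite cover of $P$ by such sets, and make them disjoint. This defines stage $n+1$.

The $g_n$ converge uniformly to a function $h$, with $|h-g_n|\leq2e_P$ on each piece $P$ of stage $n$. By the conditions (b$_n$), $h$ is injective on components.
\end{proof}

\begin{propo}\label{P:split}
Let $P\subset\C$ be compact, with a height function $h$ such that $|\im z-h(z)|<e$ on $P$. Any two components of $P$ are separated by a clopen partition $P=P^0\cup P^1$ with the following property. The function $w-z$ has a logarithm on $P^0\times P^1$ which equals $\Log(w-z)$ whenever $|h(w)-h(z)|\geq22e$.
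\end{propo}

\begin{proof}
The components of $P$ are points or arcs, and we parametrise them by $h$. A \emph{column} is a path $\alpha$ in $\C\setminus P$ which starts below all of $P$, ends above all of $P$, and satisfies $\im\alpha(s')\geq\im\alpha(s)-9e$ for $s'\geq s$. The partition will be given by a column.

\medskip
{\em Step 1. Paths going up and down.}
Let $p\notin P$ and $t=\im p$, and choose $q\notin P$ with $\im q>t+e$. The function $(w-p)/(w-q)$ has a logarithm on $\{\im w\leq t-e\}\cup\{\infty\}$. This set contains $P_-=\{w\in P\mid h(w)\leq t-2e\}$, which meets each component of $P$ in a connected set. By Lemma~\ref{L:patch}, the logarithm extends from $P_-$ to $P$. Since $P\cap\{\im w\leq t-3e\}\subset P_-$, we obtain a logarithm on $P\cup\{\im w\leq t-3e\}\cup\{\infty\}$. By (T1), a path joins $p$ to $q$ outside this set.

Follow this path until its imaginary part first reaches $t+e$, and repeat from there. We get a path in $\C\setminus P$ from $p$ to a point above $P$, along which the imaginary part never drops by more than $4e$. In the same way, there is such a path from a point below $P$ to $p$.

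\medskip
{\em Step 2. A separating column.}
Let a path $\alpha$ miss $z$, start strictly below $z$ and end strictly above $z$. Define the integer
\[\ind(\alpha,z)=\frac{1}{2\pi i}\big(\Log(\alpha(1)-z)-\Log(\alpha(0)-z)-\lambda_\alpha(z)\big).\]
It is locally constant in $z$, equal to $0$ far to the left and to $1$ far to the right. It does not change if we delete an initial part of $\alpha$ lying below $z$, or a final part lying above $z$.

Let $K$ and $K'$ be the given components. By (T2), $P^*=P$. So by (T4) a Jordan curve $J\subset\C\setminus P$ separates $K$ from $K'$. Cut $J$ at points $p_1,\dots,p_r$, indexed cyclically, into arcs $J_j$ from $p_j$ to $p_{j+1}$ of diameter less than $e$. Let $\alpha_j^-$ and $\alpha_j^+$ be the paths of Step 1 to and from $p_j$. The concatenations $\alpha_j^-\alpha_j^+$ and $\alpha_j^-J_j\alpha_{j+1}^+$ are columns. For $z\in P$, the sum
\[\sum_j\big(\ind(\alpha_j^-\alpha_j^+,z)-\ind(\alpha_j^-J_j\alpha_{j+1}^+,z)\big)\]
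is the winding number of $J$ about $z$. Hence, for some column $\alpha$, the index has different parities on $K$ and $K'$. Let $P^0$ and $P^1$ be the parts of $P$ where $\ind(\alpha,\cdot)$ is even and odd, respectively.

\medskip
{\em Step 3. The logarithm.}
By Lemma~\ref{L:patch}, it suffices to work on $K_0\times K_1$, for components $K_j\subset P^j$. Write $h(K_j)=[s_j,t_j]$. In the coordinates given by $h$, this product is a rectangle, possibly degenerate. The two sets $\{\pm(h(w)-h(z))\geq2e\}$ in it are convex, and $\Log(w-z)$ is continuous on each. So there is nothing to prove unless
\[t_1-s_0\geq22e\quad\text{and}\quad t_0-s_1\geq22e.\]
In that case one of the intervals has length at least $22e$. Rotating the plane by $\pi$ and reversing $\alpha$ replaces $\ind$ by $1-\ind$, and interchanges the roles of $K_0$ and $K_1$. We may therefore assume that $t_1-s_1\geq22e$. Then there is $z\in K_0$ with $t=h(z)\in[s_1+11e,t_1-11e]$. It is enough to show that $\ind(K_1,z)=0$, for this says that a single logarithm is principal on both convex sets.

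Let $\Sigma=\{|\im w-t|\leq10e\}$. Choose a subarc $\omega$ of $K_1$ and a subpath $\alpha_0$ of $\alpha$ which cross $\Sigma$ upwards and meet $\partial\Sigma$ only at their ends. The parts of $K_1$ and $\alpha$ before these pieces lie in $\{\im w\leq t-e\}$, and the parts after them lie in $\{\im w\geq t+e\}$. So they do not affect the indices of points with $|\im w-t|<e$. Among those points are $z$ and the point $w_0\in K_1$ with $h(w_0)=t$, which must lie on $\omega$.

The arc $\omega$ divides $\Sigma$ into a left part and a right part, and $\alpha_0$ lies in one of them. If it lay in the right part, we would have $\ind(\alpha,w_0)=0$, whereas this index is odd. So $\alpha_0$ lies in the left part, and $\ind(\alpha_0,\cdot)=1$ on the interior of the right part. As $\ind(\alpha,z)$ is even, $z$ lies in the left part. Hence $\ind(K_1,z)=\ind(\omega,z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:straight}]
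Clearly (i) implies (ii). Straight sets satisfy $A_1$ and $U$, and these conditions are preserved by homeomorphisms of compact sets. So (ii) implies (iii), which implies (iv) by Lemma~\ref{L:height}. It remains to construct $F$ from a height function $h$.

Choose $e_0$ with $|\im z-h(z)|<e_0$ on $X$, and put $e_n=2^{-n}e_0$. Call a pair $(z,w)$ \emph{$n$-far} if $|h(w)-h(z)|\geq22e_n$. Fix finite clopen partitions $\mathcal Q_n$ of $X$, for $n\geq1$, which together separate its components. We construct successively finer finite clopen partitions $\mathcal P_n$, with $\mathcal P_n$ refining $\mathcal Q_n$. Each $P\in\mathcal P_n$ will carry a plane homeomorphism $G_P$ with $|\im G_P-h|<e_n$ on $P$, and a logarithm $L_P$ for $G_P$. On the $n$-far pairs in $P\times P$, put
\[\Theta_P(z,w)=\Log(G_P(w)-G_P(z))-L_P(z,w).\]
This is a logarithm of $w-z$, and
\begin{equation}\label{E:flip}
\Theta_P(w,z)=\Theta_P(z,w)-\pi i\qquad\text{when }h(w)>h(z).
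\end{equation}
The members of $\mathcal P_{n+1}$ inside $P$ will be linearly ordered, and will satisfy
\begin{itemize}
\item[(a)] for each such $P'$, $\Theta_{P'}=\Theta_P$ on the $n$-far pairs in $P'\times P'$;
\item[(b)] for $P'<P''$, there is a logarithm $\Theta_{P'P''}$ of $w-z$ on $P'\times P''$ which equals $\Theta_P$ on the $n$-far pairs.
\end{itemize}

Start with $\mathcal P_0=\{X\}$ and $G_X=\id$. Let $P\in\mathcal P_n$. For each component $K$ of $P$, (T5) gives a plane homeomorphism $G_K$ equal to $ih$ on $K$. Define $\Theta_K$ as above. The $n$-far pairs in $K\times K$ with $h(w)>h(z)$ form a connected set. So by \eqref{E:flip} we can choose the logarithm for $G_K$ so that $\Theta_K=\Theta_P$ on all $n$-far pairs in $K\times K$. By compactness, this equality and the bound $|\im G_K-h|<e_{n+1}$ hold on a clopen neighbourhood of $K$. We obtain a finite clopen partition of $P$ which satisfies (a) and is subordinate to $\mathcal Q_{n+1}$.

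Apply Proposition~\ref{P:split} to $G_P(P)$, with the height function $h\circ G_P^{-1}$. By compactness, finitely many of the resulting splittings $P=P^0_j\cup P^1_j$ have a common refinement finer than the partition just found. We take this refinement as the part of $\mathcal P_{n+1}$ in $P$, each member inheriting its homeomorphism and logarithm, and we order it lexicographically. If $P'<P''$, then $P'\subset P_j^0$ and $P''\subset P_j^1$ for some $j$. This gives (b).

Assign to each $P\in\mathcal P_n$ an interval of length at most $3^{-n}$ from the construction of $\Can$. We do this so that the members of $\mathcal P_{n+1}$ in $P$ receive disjoint subintervals of it, in their given order. This defines a continuous $\varphi:X\to\Can$ whose fibres are the components of $X$. So $f=\varphi+ih$ is an embedding with straight image.

We claim that $f$ is untwisted. If $z,w\in P\in\mathcal P_n$ and $|h(w)-h(z)|>22e_n$, put
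\[L(z,w)=\Log(f(w)-f(z))-\Theta_P(z,w).\]
By \eqref{E:flip} this is symmetric. If $z\in P'$ and $w\in P''$, with $P'<P''$ as in (b), then $\re(f(w)-f(z))>0$, and we put
\[L(z,w)=L(w,z)=\Log(f(w)-f(z))-\Theta_{P'P''}(z,w).\]
These formulas define logarithms of the difference quotient on open sets covering $X^{[2]}$. By (a) and (b) they agree on the overlaps. Theorem~\ref{T:extension} now extends $f$ to the required $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:comb}]
By \cite[Proposition 3.1]{CP}, axioms $A_1$ to $A_4$ provide a height function $h\geq0$ with $h^{-1}(0)=B$. (One applies a Whitney map to the arc from $x$ to $B$.) Let $F$ be given by Theorem~\ref{T:straight}. Each component of $F(X)$ is a vertical segment, possibly degenerate, rising from the Cantor set $C=F(B)\subset\R$. Its length is upper semi-continuous on $C$, because $F(X)$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:comb-maps}]
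Call a pair $(z,w)$ \emph{upright} if $\im(w-z)$ and $\im(f(w)-f(z))$ are non-zero and have the same sign. The upright pairs form an open set, on which the principal logarithm $L_0$ of the difference quotient is continuous. Since $f(C)=C'$, any two distinct points of one component form an upright pair.

Assume that the condition on $f$ holds. Partition $C^{[2]}$ into compact open sets $A_j$ such that $\max_{A_j}|x-x'|\to0$. Let $E_j$ be the set of pairs in $X_l\times X_l$ with $(\re z,\re w)\in A_j$. For fixed $t>0$ and all large $j$, compactness gives the following:
\begin{itemize}
\item the pairs in $E_j$ with $|\im(w-z)|\geq t$ are upright;
\item $f$ preserves the order of each $(x,x')\in A_j$ with $l(x),l(x')\geq t$.
\end{itemize}
Both statements are vacuous for $t>\max l$. So there are $t_j\to0$ such that they hold with $t=t_j$, for every $j$.

We extend $L_0$ to $E_j$ from the part where $|\im(w-z)|\geq t_j$, using Lemma~\ref{L:patch}. Consider a component $K\times K'$ of $E_j$. If $K$ or $K'$ is shorter than $t_j$, the prescribed part of it is convex. Otherwise $w-z$ and $f(w)-f(z)$ lie on the same side of the imaginary axis, and the principal logarithm works on all of $K\times K'$. So the lemma applies. These extensions, together with $L_0$ on the pairs in one component, define a logarithm on $X_l^{[2]}$. It is continuous because $t_j\to0$. By Theorem~\ref{T:extension}, $f$ extends.

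Conversely, let $f$ extend, with logarithm $L$, and suppose that the condition fails for some $t$. There are $x_j<x_j'$ in $\{l\geq t\}$, with a common limit $x$, such that $f(x_j)>f(x_j')$. Normalise $L$ to equal $L_0$ near $(x,x+it)$. By symmetry, it also equals $L_0$ near $(x+it,x)$. Move $(z,w)$ linearly from $(x_j,x_j'+it)$ to $(x_j+it,x_j')$. The argument of $w-z$ changes by $-\pi+o(1)$, and that of $f(w)-f(z)$ by $\pi+o(1)$. But $\im L$ is $o(1)$ at both ends, which is a contradiction.
\end{proof}

We end with an application to isotopies. An isotopy of a continuum \cite{OT}, or of a thick compact set \cite{HOT}, extends to an isotopy of the plane. For general compact sets this fails, already for a convergent sequence; see the introduction of \cite{OT}. The individual stages nevertheless always extend.

\begin{cor}
Let $X\subset\C$ be compact, and let $f_t:X\to\C$, for $t\in[0,1]$, be a continuous family of embeddings with $f_0=\id$. Then each $f_t$ extends to a plane homeomorphism.
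\end{cor}

\begin{proof}
The difference quotient of $f_t$ is homotopic to the constant $1$ through maps from $X^{[2]}$ to $\C\setminus\{0\}$. Hence it has a logarithm, and Theorem~\ref{T:extension} applies.
\end{proof}

\end{document}
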